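\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A short proof of the range descriptions for the spherical mean Radon transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spherical mean Radon transform sends a function supported in the unit ball of $\RR^n$ to its averages over the spheres with centers on the unit sphere. Agranovsky, Kuchment, and Quinto described its range on smooth functions in three equivalent ways. A short proof of their theorem is given, in the stronger known form that omits the moment conditions. Besides a standard division by a Bessel function, the proof of sufficiency needs only the maximum principle for a Newton potential and an inequality obtained by integrating by parts.
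\end{abstract}

\tableofcontents

\section{Introduction}

Averages over spheres are a classical tool in partial differential equations \cite{John}. When the centers are confined to a surface surrounding the object, they also model the measurements of thermoacoustic tomography. Such data obey infinitely many consistency conditions, and a range description is a complete list of them.

For centers on a sphere, conditions of moment type were stated by Patch \cite{Patch}. Complete descriptions were found by Ambartsoumian and Kuchment \cite{AK} in the plane and, for a related transform, by Finch and Rakesh \cite{FR} in odd dimensions. Agranovsky, Kuchment, and Quinto \cite[Theorem 10]{AKQ} settled all dimensions. Their theorem combines the moment conditions with any one of three further conditions. Agranovsky, Finch, and Kuchment \cite{AFK} then showed that the moment conditions are always redundant, and Agranovsky and Nguyen \cite{AN} gave a direct proof of the resulting statement (see also \cite{Nguyen}). Descriptions of other kinds appear in \cite{AAKS1,AAKS2,KK}; the one in \cite{AAKS2} takes its sufficiency from \cite{AFK}.

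The proofs in arbitrary dimension that I know begin by showing that a backward solution of the Darboux equation stays smooth up to the singular time $t=0$. This takes a transmutation to the wave equation, regularity theory for the mixed problem, and an eigenfunction expansion. The solution then has to be continued beyond the ball. In \cite{AKQ} this is done by dividing by Bessel functions, examining a Fourier transform at the origin, and adapting Helgason's support theorem; \cite{AFK} is an addition to that argument. In \cite{AN} it is done by domain of dependence arguments, the nondegeneracy of a $2m\times 2m$ linear system for each degree $m$, and unique continuation. The planar proof in \cite{AK}, for supports inside the open disk, avoids the backward solution. It relies instead on the moment conditions, the support theorem, and the ellipticity of a pseudodifferential normal operator.

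The proof below keeps the outline of \cite{AK}: treat one spherical harmonic by division, and then sum. The division (Lemma \ref{L:division}) is also taken from \cite{AK,AFK}, and is proved here in full. All the other tools just listed are replaced by two short lemmas. The first says that if the Bessel operator maps the data into the range, then the data are already in the range (Lemma \ref{L:descent}). The second is an elementary stability estimate (Lemma \ref{L:estimate}). I have not seen these two arguments in the literature on this problem. Sources of the ideas behind them are given in Section \ref{S:remarks}.

Section \ref{S:notions} fixes the notation and lists the textbook facts that are used. The results are stated in Section \ref{S:results} and proved in Section \ref{S:proof}. Section \ref{S:lemma} contains the proof of the division lemma, and Section \ref{S:remarks} some remarks.

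\section{Main notions and preliminary information}\label{S:notions}

Let $n\geq 2$ and $p=n/2-1$. We write $B$ for the closed unit ball of $\RR^n$, $S$ for its boundary, and $\omega$ for the area of $S$. The space $C_0^\infty(B)$ consists of the smooth functions on $\RR^n$ that vanish outside $B$. Similarly, $\cD=C_0^\infty(S\times[0,2])$ consists of the smooth functions on $S\times\RR$ that vanish for $t\notin[0,2]$. In both cases the support may reach the boundary.

\subsection{Spherical means}

For $f\in C_0^\infty(B)$ put
$$
Mf(x,t)=\frac1\omega\int_S f(x+t\theta)\,dS(\theta),\qquad Rf=Mf|_{S\times[0,\infty)} .
$$
We denote by $\cR$ the range of $R$ on $C_0^\infty(B)$.

Throughout, \emph{a function of $t\geq0$ is identified with the radial function of $y\in\RR^n$ obtained by setting $t=|y|$}. The Bessel operator $\partial_t^2+\frac{n-1}{t}\partial_t$ then becomes $\Delta_y$. The space $\cD$ becomes the space of smooth functions on $S\times\RR^n$ that are radial in $y$, vanish for $|y|\geq2$, and vanish to infinite order at $y=0$. In particular, $\Delta_y\cD\subset\cD$.

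\subsection{Darboux equation}

The function $Mf(x,y)$ is the average of $f(x+Oy)$ over $O\in O(n)$. It is therefore smooth in $(x,y)$, and
\begin{equation}\label{E:darboux}
\Delta_yMf=\Delta_xMf=M\Delta f,\qquad Mf(x,0)=f(x).
\end{equation}
It vanishes when $x\in B$ and $|y|\geq2$. Since $f$ vanishes to infinite order on $S$, we have $\cR\subset\cD$. Also, for every locally integrable radial function $K$,
\begin{equation}\label{E:kernel}
(K*f)(x)=\int_{\RR^n}K(y)\,Mf(x,y)\,dy .
\end{equation}

Given $g\in\cD$, the \emph{interior problem} is
\begin{equation}\label{E:interior}
\begin{cases}
G_{tt}+\frac{n-1}{t}G_t=\Delta_xG&\text{in }B\times(0,2],\\
G=g&\text{on }S\times(0,2],\\
G(x,2)=G_t(x,2)=0&\text{for }x\in B.
\end{cases}
\end{equation}
For $t>0$ this is a strictly hyperbolic mixed Dirichlet problem with smooth coefficients, and its boundary data vanish for $t\geq2$. By the standard theory, with time reversed, it has exactly one solution $G\in C^\infty(B\times(0,2])$ \cite[Theorem 24.1.1]{Hor}. This fact serves only to define the function $G$ in Theorem \ref{T:main}. It is not used in constructing a preimage.

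\subsection{Bessel functions and spherical harmonics}

For $q\geq0$, the function $j_q(\lambda)=2^q\Gamma(q+1)\lambda^{-q}J_q(\lambda)$ is even and entire, and $j_q(0)=1$. Its zeros are the non-zero zeros of $J_q$, and they are real and simple \cite[Ch.~XV]{Watson}. With $\delta_q=\pi q/2+\pi/4$, one has \cite[\S7.21]{Watson}
\begin{equation}\label{E:asymp}
J_q(\lambda)=\sqrt{\frac{2}{\pi\lambda}}\Big(\cos(\lambda-\delta_q)+O\big(|\lambda|^{-1}e^{|\Im\lambda|}\big)\Big),\qquad \Re\lambda\geq0,\ |\lambda|\to\infty .
\end{equation}
If $P$ is a homogeneous harmonic polynomial of degree $m$, then \cite[\S9.10]{AAR}
\begin{equation}\label{E:plane}
\frac1\omega\int_Se^{i\lambda x\cdot\theta}P(\theta)\,dS(\theta)=c_m\lambda^m j_{p+m}(\lambda|x|)P(x),
\end{equation}
where $c_m\neq0$ and $c_0=1$.

For a smooth radial function $\gamma$ of compact support, let
$$
\widehat\gamma(\lambda)=\int_0^\infty\gamma(t)j_p(\lambda t)t^{n-1}dt .
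$$
By (\ref{E:plane}) with $m=0$, the Fourier transform $\int\gamma(y)e^{-iy\cdot\xi}dy$ equals $\omega\widehat\gamma(|\xi|)$. Fourier inversion thus gives
\begin{equation}\label{E:inversion}
(-\Delta_y)^m\gamma(t)=\frac{\omega^2}{(2\pi)^n}\int_0^\infty\lambda^{2m}\widehat\gamma(\lambda)j_p(\lambda t)\lambda^{n-1}d\lambda .
\end{equation}
The next lemma is known \cite{AK,AFK}. Its proof is in Section \ref{S:lemma}.

\begin{lemma}\label{L:division}
Let $\gamma$ be smooth, radial, and zero for $|y|\geq2$. Suppose that $\widehat\gamma$ vanishes at the zeros of $j_q$, and put $a=\widehat\gamma/j_q$. Then $a(|\xi|)$ is the Fourier transform of a function in $C_0^\infty(B)$.
\end{lemma}

We fix real homogeneous harmonic polynomials $P_{m,l}$, of degree $m$, that form an orthonormal basis of $L^2(S)$. For $g\in\cD$ we write
$$
g_{m,l}(t)=\int_Sg(x,t)P_{m,l}(x)\,dS(x).
$$
Each term $g_{m,l}P_{m,l}$ belongs to $\cD$.

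\subsection{Moment conditions}

A function $g\in\cD$ satisfies the \emph{moment conditions} if, for every integer $k\geq0$, the function $\int_0^2g(x,t)t^{2k+n-1}dt$ on $S$ is the restriction of a polynomial $Q_k$ of degree at most $2k$. A second version in \cite{AKQ} also requires $\Delta Q_k=2k(2k+n-2)Q_{k-1}$ for $k\geq1$. Either version may be used below.

\section{Statements of the main results}\label{S:results}

The first theorem is \cite[Theorem 10]{AKQ}.

\begin{theorem}\label{T:main}
For $g\in C_0^\infty(S\times[0,2])$, statements 1--4 are equivalent.
\begin{enumerate}
\item $g=Rf$ for some $f\in C_0^\infty(B)$.
\item
\begin{enumerate}
\item $g$ satisfies the moment conditions.
\item For every Dirichlet eigenfunction $\phi$ of $\Delta$ in $B$, the solution $G$ of (\ref{E:interior}) satisfies
$$
\lim_{t\to0+}\int_BG_t(x,t)\phi(x)\,dx=0 .
$$
\end{enumerate}
\item
\begin{enumerate}
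\item $g$ satisfies the moment conditions.
\item For every Dirichlet eigenfunction $\phi$ of $\Delta$ in $B$, with eigenvalue $-\lambda^2$ and exterior normal derivative $\partial_\nu\phi$,
$$
\int_0^2\!\int_Sg(x,t)\,\partial_\nu\phi(x)\,j_p(\lambda t)\,t^{n-1}\,dS(x)\,dt=0 .
$$
\end{enumerate}
\item
\begin{enumerate}
\item $g$ satisfies the moment conditions.
\item For all $m$ and $l$, the function $\widehat g_{m,l}$ vanishes at the non-zero zeros of $J_{m+n/2-1}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The same argument proves the following strengthening, due to \cite[Theorem 11]{AKQ} for odd $n$ and to \cite{AFK} for all $n$.

\begin{theorem}\label{T:strong}
Each of the conditions 2(b), 3(b), and 4(b) is by itself equivalent to statement 1.
\end{theorem}

\section{Proof of Theorems \ref{T:main} and \ref{T:strong}}\label{S:proof}

Both theorems follow once we show that $1\Rightarrow2$ and that $2(b)\Rightarrow3(b)\Rightarrow4(b)\Rightarrow1$. The first three implications are routine, and go essentially as in \cite{AKQ}.

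\subsection{Implication $1\Rightarrow2$}

Let $g=Rf$. By (\ref{E:kernel}), the polynomials $Q_k=\omega^{-1}|x|^{2k}*f$ extend the moments of $g$. They satisfy both versions of 2(a), because $\Delta|x|^{2k}=2k(2k+n-2)|x|^{2k-2}$.

By (\ref{E:darboux}), the solution of (\ref{E:interior}) is $G=Mf$. This function is smooth and even in $t\in\RR$, which gives 2(b).

\subsection{Implication $2(b)\Rightarrow3(b)$}

Put
$$
h(t)=\int_BG(x,t)\phi(x)\,dx,\quad w(t)=\int_Sg(x,t)\partial_\nu\phi(x)\,dS,\quad z(t)=j_p(\lambda t).
$$
Green's formula gives $h''+\frac{n-1}{t}h'+\lambda^2h=-w$, and $z$ solves the corresponding homogeneous equation. Hence $\big(t^{n-1}(h'z-hz')\big)'=-t^{n-1}wz$. Since $h(2)=h'(2)=0$,
$$
\int_\varepsilon^2w(t)z(t)t^{n-1}dt=\varepsilon^{n-1}\big(h'(\varepsilon)z(\varepsilon)-h(\varepsilon)z'(\varepsilon)\big).
$$
By 2(b), $h'(\varepsilon)\to0$ as $\varepsilon\to0$, so $h$ is bounded. The right-hand side therefore tends to zero, which is 3(b).

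\subsection{Implication $3(b)\Rightarrow4(b)$}

Let $\lambda$ be a zero of $j_{p+m}$, and let $\phi(x)=j_{p+m}(\lambda|x|)P_{m,l}(x)$. This function vanishes on $S$, and $\Delta\phi=-\lambda^2\phi$ by (\ref{E:plane}). On $S$ we have $\partial_\nu\phi=\lambda j_{p+m}'(\lambda)P_{m,l}$, so 3(b) reads
$$
\lambda j'_{p+m}(\lambda)\,\widehat g_{m,l}(\lambda)=0 .
$$
Since $\lambda\neq0$ and the zero is simple, $\widehat g_{m,l}(\lambda)=0$.

\subsection{Implication $4(b)\Rightarrow1$}

There are three steps:
\begin{itemize}
\item show that $\Delta_y^m(g_{m,l}P_{m,l})\in\cR$;
\item remove the $m$ Laplacians, one at a time;
\item sum over $m$ and $l$.
\end{itemize}

\medskip\noindent{\bf A single harmonic.}
Fix $m$ and $l$, and write $\gamma=g_{m,l}$, $P=P_{m,l}$, and $a=\widehat\gamma/j_{p+m}$. By 4(b) and Lemma \ref{L:division}, $a(|\xi|)$ is the Fourier transform of some $v\in C_0^\infty(B)$. Then $u=P(-i\partial)v$ belongs to $C_0^\infty(B)$ and has Fourier transform $a(|\xi|)P(\xi)$.

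The spherical mean of $e^{ix\cdot\xi}$ is $e^{ix\cdot\xi}j_p(|\xi|t)$. Using polar coordinates, then (\ref{E:plane}) and (\ref{E:inversion}), we find for $x\in S$
\begin{align*}
Ru(x,t)&=\frac1{(2\pi)^n}\int_{\RR^n}a(|\xi|)P(\xi)e^{ix\cdot\xi}j_p(|\xi|t)\,d\xi\\
&=\frac{\omega c_m}{(2\pi)^n}P(x)\int_0^\infty\lambda^{2m}a(\lambda)j_{p+m}(\lambda)\,j_p(\lambda t)\lambda^{n-1}d\lambda\\
&=\frac{c_m}{\omega}P(x)\,(-\Delta_y)^m\gamma(t).
\end{align*}
Thus
\begin{equation}\label{E:onemode}
\Delta_y^m(g_{m,l}P_{m,l})\in\cR .
\end{equation}

\medskip\noindent{\bf Removing the Laplacians.}

\begin{lemma}\label{L:descent}
If $g\in\cD$ and $\Delta_yg\in\cR$, then $g\in\cR$.
\end{lemma}

\begin{proof}
Let $\Delta_yg=Ru$ with $u\in C_0^\infty(B)$. Let $E$ be the radial fundamental solution of $\Delta$, and put $f=E*u$. Then $f$ is smooth and $\Delta f=u$. For $x\in S$, formula (\ref{E:kernel}) with $K=1$ and with $K=E$ gives
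$$
\int u=\int\Delta_yg(x,y)\,dy=0,\qquad f(x)=\int E(y)\Delta_yg(x,y)\,dy=g(x,0)=0 .
$$
The first identity shows that $f(x)=\int_B\big(E(x-z)-E(x)\big)u(z)\,dz$, which tends to zero as $|x|\to\infty$. So $f$ is harmonic outside $B$ and vanishes on $S$ and at infinity. By the maximum principle, $f=0$ outside $B$, that is, $f\in C_0^\infty(B)$.

Finally, $\Delta_y(Rf-g)=Ru-\Delta_yg=0$ by (\ref{E:darboux}). A harmonic function of compact support is zero, so $Rf=g$.
\end{proof}

Starting from (\ref{E:onemode}) and applying the lemma $m$ times, we obtain $g_{m,l}P_{m,l}\in\cR$.

\medskip\noindent{\bf Summing the harmonics.}
For $g\in\cD$ let
$$
\|g\|_k^2=\sum_{|\alpha|\leq k}\|\partial_y^\alpha g\|^2_{L^2(S\times\RR^n)} .
$$

\begin{lemma}\label{L:estimate}
Let $f\in C_0^\infty(B)$, and suppose that $g=Rf$ has only finitely many non-zero coefficients $g_{m,l}$. Then $\|f\|_{L^2}\leq C\|g\|_{n+2}$, where $C$ depends only on $n$.
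\end{lemma}

\begin{proof}
Norms and inner products without subscripts are those of $L^2(B\times\RR^n)$. Put $L=\Delta_y-\Delta_x$ and $\partial_1=\partial/\partial y_1$. We first show that
\begin{equation}\label{E:multiplier}
\|W\|\leq16\|LW\|
\end{equation}
for every smooth $W$ on $B\times\RR^n$ that vanishes when $x\in S$ and when $|y|\geq2$.

Let $A=y_1\partial_1+\frac12$. Integration by parts in $y_1$ gives $\Re\langle U,AU\rangle=0$ for every smooth $U$ that vanishes for $|y|\geq2$. Taking $U=W$, we get $\frac12\|W\|^2\leq2\|W\|\,\|\partial_1W\|$. Hence
$$
\|W\|\leq4\|\partial_1W\|,\qquad\|AW\|\leq4\|\partial_1W\| .
$$
The operator $A$ commutes with every $\partial_{x_j}$ and $\partial_{y_j}$ except $\partial_1$, for which $\partial_1A=A\partial_1+\partial_1$. Since $AW=0$ for $x\in S$, integration by parts gives
$$
\Re\langle LW,AW\rangle=\Re\langle\nabla_xW,\nabla_xAW\rangle-\Re\langle\nabla_yW,\nabla_yAW\rangle=-\|\partial_1W\|^2 .
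$$
Therefore $\|\partial_1W\|\leq4\|LW\|$, and (\ref{E:multiplier}) follows.

Now let $H(x,y)=\sum g_{m,l}(y)P_{m,l}(x)$ for $x\in B$; this is the extension of $g$ that is harmonic in $x$. The polynomials $P_{m,l}$ are orthogonal in $L^2(B)$, with norms $(2m+n)^{-1/2}\leq1$. Hence $\|\partial_y^\alpha H\|\leq\|g\|_{|\alpha|}$. Put
$$
D=\partial_{y_1}\cdots\partial_{y_n},\qquad W=D(Mf-H).
$$
Then (\ref{E:multiplier}) applies to $W$, and $LW=-\Delta_yDH$ by (\ref{E:darboux}). Since $H(x,0)=0$,
$$
f(x)=(Mf-H)(x,0)=\int_{[-2,0]^n}W(x,y)\,dy,\qquad x\in B.
$$
By the Cauchy--Schwarz inequality and (\ref{E:multiplier}),
\[
\|f\|_{L^2}\leq2^{n/2}\|W\|\leq2^{n/2+4}\|\Delta_yDH\|\leq2^{n/2+4}\,n\,\|g\|_{n+2}.\qedhere
\]
\end{proof}

Let $g$ satisfy 4(b), and let $g^N=\sum_{m\leq N}\sum_lg_{m,l}P_{m,l}$. We have shown that $g^N=Rf^N$ with $f^N\in C_0^\infty(B)$. Parseval's identity on $S$, applied to each $\partial_y^\alpha g$, shows that $\|g-g^N\|_k\to0$ for every $k$. Since $R\Delta^k=\Delta_y^kR$, Lemma \ref{L:estimate} gives
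$$
\|\Delta^k(f^N-f^{N'})\|_{L^2(\RR^n)}\leq C_k\|g^N-g^{N'}\|_{n+2+2k},\qquad k=0,1,\dots
$$
So $f^N$ converges in every Sobolev space $H^{2k}(\RR^n)$, and hence uniformly. Its limit $f$ is smooth and vanishes outside $B$, and $Rf=\lim Rf^N=g$. This proves statement 1, and with it Theorems \ref{T:main} and \ref{T:strong}. \qed

\section{Proof of Lemma \ref{L:division}}\label{S:lemma}

The zeros of $j_q$ are simple, so $a$ is an even entire function. Integrating by parts in $\omega\widehat\gamma(\lambda)=\int\gamma(y)e^{-i\lambda y_1}dy$ gives $|\widehat\gamma(\lambda)|\leq C_N(1+|\lambda|)^{-N}e^{2|\Im\lambda|}$ for every $N$. We claim that
\begin{equation}\label{E:PW}
|a(\lambda)|\leq C'_N(1+|\lambda|)^{-N}e^{|\Im\lambda|}\quad\text{for every }N .
\end{equation}
It is enough to consider large $|\lambda|$ with $\Re\lambda\geq0$. Surround each zero of $\cos(\lambda-\delta_q)$ by an open disk of radius $1$; these disks have disjoint closures. Outside them $|\cos(\lambda-\delta_q)|\geq c\,e^{|\Im\lambda|}$ with $c>0$, because $|\cos(\alpha+i\beta)|^2=\cos^2\alpha+\sinh^2\beta$. By (\ref{E:asymp}),
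$$
|j_q(\lambda)|\geq c'|\lambda|^{-q-1/2}e^{|\Im\lambda|}
$$
for large $|\lambda|$ outside the disks, which gives (\ref{E:PW}) there. On each disk the right-hand side of (\ref{E:PW}) varies by a uniformly bounded factor, so the maximum principle extends the bound to the disks.

Since $a$ is even, $\zeta\mapsto a(\sqrt{\zeta\cdot\zeta})$ is entire on $\CC^n$. If $\lambda^2=\zeta\cdot\zeta$, then
$$
2(\Im\lambda)^2=|\zeta\cdot\zeta|-\Re(\zeta\cdot\zeta)\leq2|\Im\zeta|^2 .
$$
So this entire function is bounded by $Ce^{|\Im\zeta|}$. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hor}, it is the Fourier transform of a distribution supported in $B$. That distribution is smooth, because $a(|\xi|)$ decays faster than any power on $\RR^n$. \qed

\section{Final remarks}\label{S:remarks}

\begin{itemize}
\item Under any of the conditions 2(b)--4(b), the interior solution equals $Mf$. It is therefore smooth up to $t=0$ and extends to all of $\RR^n$. The two facts on which the proofs in \cite{AKQ,AN} rest are thus corollaries here.

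\item For a harmonic of degree $m$, the $m$ applications of Lemma \ref{L:descent} use the identities $\Delta_y^kg(x,0)=0$, $k<m$. These take the place of the moment conditions. That the vanishing of $g$ at $t=0$ can do so was already seen, by other arguments, in \cite{AKQ,AFK,AN}.

\item Reading the Darboux equation as the ultrahyperbolic equation $\Delta_xG=\Delta_yG$ goes back to Asgeirsson (see \cite{John}). The computation leading to (\ref{E:onemode}) is a form of Norton's planar formula \cite{Norton}, which is the starting point of \cite{AK}. Subtracting the harmonic extension of the data is a device used in \cite{AKQ}. Inequality (\ref{E:multiplier}) comes from a multiplier identity of Rellich type. It is modeled on H\"ormander's $L^2$ inequality for functions of compact support \cite{Hor55}.

\item The proof also covers $n=1$, where $j_{-1/2}(\lambda)=\cos\lambda$ and only $m=0,1$ occur. The one change is in Lemma \ref{L:descent}. There $f$ is bounded, is affine on each half-line outside $B$, and vanishes at $\pm1$; hence it again vanishes outside $B$.

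\item The comparison in the Introduction is with the proofs cited there. I have not seen the paper \emph{A unified range characterization for the spherical mean transform}, which is cited in \cite{BZ}.
\end{itemize}

\end{document}
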